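# A short proof of Sano's theorem on the growth of heights along orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sano proved that, along an orbit of arithmetic degree $\alpha>1$ under an endomorphism of a smooth projective variety, an ample height grows like $n^t\alpha^n$ for some integer $t\ge0$. We give a one-page proof that uses neither canonical heights nor Jordan forms. The generating function of the heights is meromorphic in the unit disc, and both bounds come from its poles nearest the origin. The same argument proves that the arithmetic degree exists.

## 1. Introduction

For positive sequences, $u_n\asymp v_n$ means that $u_n/v_n$ lies between two positive constants for all large $n$.

**Theorem 1.** *Let $X$ be a normal projective variety over $\overline{\mathbb Q}$, let $f\colon X\to X$ be a morphism, and let $h\ge1$ be a Weil height associated with an ample line bundle $H$. For $P\in X(\overline{\mathbb Q})$ put*
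$$\alpha=\limsup_{n\to\infty}h(f^n(P))^{1/n}.$$
*If $\alpha>1$, then there is an integer $t\ge0$ such that*
$$h(f^n(P))\asymp n^t\alpha^n .$$

In particular the upper limit is a limit; when $\alpha=1$ this is clear from $h\ge1$. The limit is the *arithmetic degree* $\alpha_f(P)$. We write $t_f(P)$ for the integer $t$, which is unique.

The normalization $h\ge1$ is harmless. Any Weil height $h_H$ for $H$ is bounded below, so $h=h_H+c\ge1$ for some constant $c$. Then $h$ and $\max\{1,h_H\}$ give the same $\alpha$, and $c$ is negligible against $n^t\alpha^n$.

### Previous results

Kawaguchi and Silverman [KS] proved that $\alpha_f(P)$ exists, is an algebraic integer, and takes finitely many values as $P$ varies. To do so they constructed canonical heights for the Jordan blocks of $f^*$ on $\operatorname{Pic}(X)\otimes\mathbb C$.

Theorem 1, for $X$ smooth and $f$ surjective, is the main theorem of Sano [Sa, Theorem 1.1]. His proof, the only earlier one I know, has five steps.

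1. Quote from [KS] that the classes $(f^n)^*H$ span a finite-dimensional space.
2. Decompose the complexification of that space into Jordan blocks, and estimate the powers of a Jordan matrix.
3. For eigenvalues $|\lambda|>1$, invoke the canonical heights of [KS], and determine their growth from their first nonzero coordinate at $P$.
4. For $|\lambda|\le1$, prove a polynomial bound by a separate telescoping argument.
5. Compare the heights of complex divisors with $h$, and reassemble the blocks.

Related work gives upper bounds that are uniform in $P$, in terms of the dynamical degree (Matsuzawa [Ma], Hu–Song [HuS]). Song, Xie and Yang [SXY] restrict the possible values of $\alpha_f(P)$ for dense orbits. The Jordan block method remains in use, for example in Zhou's recent proof that $\alpha_f(P)$ exists in positive characteristic [Z].

### What is new

The contribution of this note is the proof. We keep step 1, with its short proof included, and replace steps 2–5, including the construction of canonical heights, by one elementary statement about a sequence of positive numbers (Proposition 2). Two observations make this possible.

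- The heights satisfy a linear recurrence with bounded error. The generating function of the error is holomorphic in the unit disc, so the error never has to be summed or corrected.
- Multiplying the generating function of the heights by a polynomial removes all dominant poles but one. The coefficients of the product then show no cancellation, and the $n$-th is $O(h(f^n(P)))$. This gives the lower bound.

The proof needs neither smoothness, nor surjectivity, nor prior knowledge that $\alpha_f(P)$ exists. Section 4 recovers from it the Kawaguchi–Silverman theorem over $\overline{\mathbb Q}$, and Sano's application to the dynamical Mordell–Lang problem.

Reading off coefficients from poles is classical [FS, Chapter IV]. For exact recurrences, the bounded-quotient hypothesis (A) below is familiar from the theory of D0L growth sequences [So].

## 2. A proposition on sequences

**Proposition 2.** *Let $(a_n)_{n\ge0}$ be positive real numbers such that*

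- **(A)** *$a_{n+1}\le Ca_n$ for some constant $C$ and all $n$;*
- **(B)** *$c_0a_n+c_1a_{n+1}+\dots+c_da_{n+d}=O(1)$ for some constants $c_0,\dots,c_d$, not all zero.*

*If $\alpha=\limsup a_n^{1/n}>1$, then $a_n\asymp n^t\alpha^n$ for some integer $t\ge0$.*

We first recall how poles determine coefficients. Let $0<R<1$, and let $U$ be meromorphic in the unit disc with no pole in $|z|<R$. Then its Taylor coefficients at $0$ satisfy
$$u_n=\sum_w \pi_w(n)\,w^{-n}+o(R^{-n}). \tag{1}$$
Here $w$ runs over the finitely many poles on $|z|=R$, and $\pi_w$ is a nonzero polynomial whose degree is one less than the order of the pole $w$.

Indeed, the principal part at a pole $w$ of order $k+1$ is a linear combination of the functions
$$(1-z/w)^{-j-1}=\sum_{n\ge0}\binom{n+j}{j}w^{-n}z^n\qquad(0\le j\le k),$$
with nonzero coefficient for $j=k$. Subtracting these principal parts from $U$ leaves a function holomorphic in a disc of radius greater than $R$. Its Taylor series converges at $z=R$, so its coefficients are $o(R^{-n})$.

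*Proof of Proposition 2.* By (A), $\alpha\le C$. Hence $F(z)=\sum a_nz^n$ has radius of convergence $R=1/\alpha\in(0,1)$.

Put $q(z)=\sum_{i=0}^d c_iz^{d-i}\neq0$. The coefficient of $z^{n+d}$ in $qF$ is the bounded quantity in (B), so the series $qF$ converges in the unit disc. Thus $F=(qF)/q$ extends meromorphically to that disc. It has a pole on $|z|=R$, since otherwise its radius of convergence would exceed $R$. Among the poles on this circle choose one, $w$, of largest order, and call this order $t+1$.

*Upper bound.* Formula (1) applied to $F$ gives $a_n=O(n^t\alpha^n)$.

*Lower bound.* Let
$$G(z)=\prod_{v\ne w}(z-v)^{t+1}=\sum_{i=0}^e g_iz^{e-i},$$
where $v$ runs over the other poles of $F$ on $|z|=R$. If there are none, $G=1$. The only pole of $GF$ in $|z|\le R$ is $w$, and it still has order $t+1$. Apply (1) to the coefficient of $z^{n+e}$ in $GF$, and then use (A). For some $c>0$ we obtain
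$$(c+o(1))\,n^t\alpha^n=\Bigl|\sum_{i=0}^e g_i\,a_{n+i}\Bigr|\le\Bigl(\sum_{i=0}^e|g_i|\,C^i\Bigr)a_n .\qquad\blacksquare$$

## 3. Proof of Theorem 1

We use the following textbook facts, all of which also underlie the earlier proof.

- Up to bounded functions, Weil heights are additive in the line bundle and compatible with pullback by morphisms. Heights for ample bundles are bounded below [HiS, §B.3].
- For a normal projective variety $X$ over $\overline{\mathbb Q}$, the group $\operatorname{Pic}^0(X)$ is the group of points of an abelian variety, functorially in $X$ [Kl, §9.5]. The group $\operatorname{NS}(X)=\operatorname{Pic}(X)/\operatorname{Pic}^0(X)$ is finitely generated [SGA6, Exp. XIII, §5].
- An endomorphism of an abelian variety is annihilated by a monic integer polynomial [Mu, §19]. By Cayley–Hamilton, so is an endomorphism of a finitely generated abelian group.

It suffices to check (A) and (B) for $a_n=h(f^n(P))$.

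**(A)** Choose an integer $m>0$ such that $mH-f^*H$ is ample. Then $h\circ f\le mh+O(1)$. Since $h\ge1$, this gives $h\circ f\le Ch$ for some $C$.

**(B)** As in [KS], we find a polynomial that annihilates $f^*$. Choose monic $p_0,p_1\in\mathbb Z[T]$ such that $p_0(f^*)$ vanishes on $\operatorname{Pic}^0(X)$ and $p_1(f^*)$ vanishes on $\operatorname{NS}(X)$. Write
$$p=p_0p_1=\sum_{i=0}^dc_iT^i .$$
Since $p_1(f^*)H\in\operatorname{Pic}^0(X)$, we have $p(f^*)H=0$ in $\operatorname{Pic}(X)$. Therefore $\sum_i c_i\,h\circ f^i$ is bounded on $X(\overline{\mathbb Q})$. Evaluating it at $f^n(P)$ gives (B).

Proposition 2 now gives Theorem 1. $\blacksquare$

## 4. Complements

Nothing in this section is needed for Theorem 1.

### The values of $\alpha$ and $t$

**Corollary 3.** *If $\alpha_f(P)>1$, then $\alpha_f(P)$ is a root of the polynomial $p$ of Section 3, of multiplicity at least $t_f(P)+1$.*

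*Proof.* Keep the notation of Section 2. Since $a_n>0$, we have $|F(z)|\le F(|z|)$ for $|z|<R$. Letting $z$ tend radially to $w$ shows that $F$ has a pole of order at least $t+1$ at $R$. As $qF$ is holomorphic there, $q(z)=z^dp(1/z)$ vanishes to order at least $t+1$ at $R=1/\alpha$. $\blacksquare$

The polynomial $p$ is monic, has integer coefficients, and does not depend on $P$. So the arithmetic degrees of $f$ form a finite set of algebraic integers, as was first proved in [KS].

### Sano's application

We include for completeness the deduction of [Sa, Theorem 1.2]. The argument is a condensed form of Sano's. Like his, it uses the following theorem of Bell, Ghioca and Tucker [BGT, Theorem 1.3]. Here $\mathbb N=\mathbb Z_{\ge0}$.

> If $\Phi$ is an étale endomorphism of a complex quasi-projective variety, $x$ is a point and $V$ is a closed subvariety, then $\{k\in\mathbb N:\Phi^k(x)\in V\}$ is a finite union of sets $a+b\mathbb N$ with $a,b\in\mathbb N$.

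**Corollary 4** (Sano). *Let $f,g$ be étale endomorphisms of a smooth projective variety $X$ over $\overline{\mathbb Q}$, and let $P,Q\in X(\overline{\mathbb Q})$. Suppose that $\alpha_f(P)^r=\alpha_g(Q)^s>1$ for some integers $r,s\ge1$, and that $t_f(P)=t_g(Q)$. Then*
$$S=\{(m,n)\in\mathbb N^2:f^m(P)=g^n(Q)\}$$
*is a finite union of sets $\{(a+b\ell,\,c+d\ell):\ell\in\mathbb N\}$ with $a,b,c,d\in\mathbb N$.*

*Proof.* Put $\gamma=\alpha_f(P)^r$, $t=t_f(P)$ and $\varphi(x)=(1+x)^t\gamma^x$. By Theorem 1 and $h\ge1$, the ratios
$$h(f^m(P))/\varphi(m/r)\qquad\text{and}\qquad h(g^n(Q))/\varphi(n/s)$$
lie between two positive constants for all $m,n\in\mathbb N$. For $x\ge y\ge0$ we have $\varphi(x)/\varphi(y)\ge\gamma^{x-y}$. Hence $|m/r-n/s|\le M$ on $S$, for some constant $M$.

Given $(m,n)\in S$, subtract the largest integer multiple of $(r,s)$ that leaves both coordinates nonnegative. The result $(m_0,n_0)$ satisfies $\min(m_0/r,n_0/s)<1$, and so $\max(m_0/r,n_0/s)<M+1$. Thus $S$ is covered by finitely many rays $(m_0,n_0)+\mathbb N\,(r,s)$.

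The $k$-th point of such a ray lies in $S$ exactly when
$$(f^r\times g^s)^k\bigl(f^{m_0}(P),g^{n_0}(Q)\bigr)$$
lies on the diagonal of $X\times X$. Since $f^r\times g^s$ is étale, the theorem of Bell, Ghioca and Tucker applied to each ray finishes the proof. $\blacksquare$

### Remarks

1. *Normality can be dropped from Theorem 1.* The decreasing closed subvarieties $f^k(X)$ stabilize at some $Y=f^k(X)$. The map $f|_Y$ is surjective, so it lifts to the normalization of $Y$, where the pullback of $H$ is ample. Apply Theorem 1 to a preimage of $f^k(P)$.

2. *Hypothesis (A) cannot be dropped from Proposition 2.* The sequence $1+2^n+(-2)^n$ satisfies (B) and has $\alpha=2$, but it equals $1$ for odd $n$.

3. *Several dominant poles do occur.* On $\mathbb P^1\times\mathbb P^1$ take $f(x,y)=(y^4,x)$, $P=(2,1)$, and the sum of the standard heights of the two coordinates. The heights along the orbit are $\log2$ times $1,1,4,4,16,16,\dots$, with generating function $(1+z)\log 2/(1-4z^2)$. Their ratio to $2^n$ does not converge, so $\asymp$ in Theorem 1 cannot be improved to asymptotic equality with a constant multiple of $n^t\alpha^n$.
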